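\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the sharp threshold\\ for percolation on expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamini, Boucheron, Lugosi and Rossignol proved that, for bond percolation on
an $n$-vertex expander of bounded degree and any $c\in\ ]0,1[$, a component with
at least $cn$ vertices appears at a sharp threshold. We give a short elementary
proof, by deleting the edge that creates this component and estimating the
resulting delay. The argument also improves their bound on the threshold width
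from $O((\log n)^{-1/3})$ to a negative power of $n$.
\end{abstract}

\section{Introduction}

When the edges of a large finite graph are retained at random with increasing
probability, components of linear size often appear abruptly. For transitive
graphs this can be deduced from symmetry, through the theorem of \citet{FK96}.
Following \citet{ABS04}, one may ask what remains true when symmetry is replaced
by an isoperimetric inequality.

Let $G_n=(V_n,E_n)$ be a graph on $n$ vertices, and let $G_n(p)$ be the random
spanning subgraph in which the edges are kept independently, each with
probability $p$. For $W\subset V_n$, write $\partial W$ for the set of edges with
exactly one endpoint in $W$. Given $b,d>0$, we call $G_n$ a
\emph{$(b,d)$-expander} if all its degrees are at most $d$ and
\begin{equation}\label{eq:exp}
|\partial W|\ge b\min\{|W|,\,n-|W|\}\qquad\text{for every }W\subset V_n .
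\end{equation}

\citet{ABS04} showed that percolation on such a graph produces at most one
component of linear size, with probability tending to one, and they located the
threshold for regular expanders of large girth. For expanders having a local
limit, the threshold and the size of the largest component can be read off that
limit [see \citet{BNP11} and \citet{ABS21}]. The subject of this paper is the
following theorem, which makes no assumption on the local geometry.

\begin{theo}[\citet*{BBLR12}, Theorem 1.3]\label{theo:main}
Fix $b,d>0$ and $c\in\ ]0,1[$, and let $(G_n)$ be a sequence of
$(b,d)$-expanders. There are constants $0<q_1<q_2<1$, with $q_1=q_1(d)$ and
$q_2=q_2(b,c,d)$, and numbers $p_n^*(c)\in[q_1,q_2]$ such that, for each
$\eps>0$,
\[
\lim_{n\to\infty}\PP\bigl(G_n(p_n)\text{ has a component of size at least }cn\bigr)
=\begin{cases}
1&\text{if }p_n\ge p_n^*(c)+\eps,\\
0&\text{if }p_n\le p_n^*(c)-\eps.
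\end{cases}
\]
\end{theo}

The original proof studies the size of the largest component. Its variance is
bounded by combining the inequality of \citet{FS07}, which comes from a
logarithmic Sobolev inequality, with a quantitative uniqueness theorem
[\citet{ABS04}, Theorem 2.8]. Russo's formula and an averaging over $p$ then give
a threshold width of $O((\log n)^{-1/3})$, and a separate sprinkling and
tree-counting argument keeps the threshold away from one. The results on local
limits, applied along subsequences, offer another approach, but they involve
percolation on the infinite limit graph and give no rate.

Our proof uses none of these tools. We let the edges arrive at independent
uniform times in $[0,1]$ and study the \emph{time} $T$ at which a component of
size at least $cn$ first appears. Postpone to time $1$ the edge that creates this
component, and let $T'$ be the new time of appearance. On any connected graph,
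the Efron--Stein inequality gives
\[
\Var(T)\le\tfrac12\,\EE(T'-T).
\]
Without the postponed edge, the component consists of just two pieces. If one of
them is small, the other quickly makes up the loss from its own neighbours. If
both are large, there are many short paths between them, and one of these soon
opens. So the delay $T'-T$ is small, and $T$ is concentrated. Since only two
pieces are involved, we need neither uniqueness of the giant component nor a way
of merging many clusters at once.

The closest precedent for this strategy is \citet{Aldous16a}. He proves
concentration of the time at which a giant component \emph{starts} to emerge in a
general weighted graph, and he too uses the fact that deleting an edge leaves at
most two pieces. His tool is a martingale bound on the variance of a hitting time
in terms of the effect of one transition [\citet{Aldous16b}]. In his generality
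the conclusion is false for a prescribed size $cn$, as he points out. The
Efron--Stein inequality was used by \citet{BT12} to bound variances of order
statistics by spacings, and it is applied to a hitting time in OpenAI's recent
work on random $k$-SAT [see \citet{Gam26}]. Joining large sets by sprinkling
along disjoint short paths goes back to \citet{AKS82}. On expanders, both this
device and the growth of balls up to a logarithmic radius appear in
\citet{ABS04}.

Section~\ref{sec:notation} sets up the notation, and Section~\ref{sec:away}
provides $q_1$ and $q_2$. In Section~\ref{sec:main} we prove
Theorem~\ref{theo:width}, which bounds the threshold width by a negative power of
$n$, and deduce Theorem~\ref{theo:main}. Apart from the inequalities of Markov,
Chebyshev, Chernoff and Efron--Stein, the proof is self-contained.

\citet{BBLR12} asked how far (\ref{eq:exp}) can be weakened. The variance bound
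above suggests a concrete version of their question, which we leave open: under
which isoperimetric conditions does $\EE(T'-T)$ tend to zero?

\section{Notation}\label{sec:notation}

From now on $b$, $d$ and $c$ are fixed, and $G=(V,E)$ is a $(b,d)$-expander on
$n>1/c$ vertices. By (\ref{eq:exp}), $G$ is connected. ``For $n$ large'' means
for $n$ greater than a constant depending only on $b$, $c$ and $d$. We identify
a component with its vertex set, and call it a \emph{giant} if it has at least
$cn$ vertices.

Give the edges independent labels $(U_e)_{e\in E}$, uniform on $[0,1]$. For a
spanning subgraph $H$ of $G$, let $H(p)$ be the spanning subgraph formed by the
edges of $H$ with label at most $p$. Set
\[
T=\min\{p\in[0,1]: G(p)\text{ has a giant}\}.
\]
Then $\PP(T\le p)=\PP(G(p)\text{ has a giant})$ is a polynomial in $p$ that
increases from $0$ to $1$. For $\alpha\in\ ]0,1[$, we define $p_\alpha$ by
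$\PP(T\le p_\alpha)=\alpha$.

Almost surely the labels are distinct, so exactly one edge $e^*$ has label $T$.
Let $T'\in[T,1]$ be the value that $T$ takes when the label of $e^*$ is changed
to $1$ and the other labels are kept.

Finally, for disjoint sets $A,B\subset V$, an \emph{$A$--$B$ path} is a path from
$A$ to $B$ with no interior vertex in $A\cup B$.

\section{The threshold stays away from zero and one}\label{sec:away}

Both bounds follow from a first moment calculation.

\begin{prop}\label{prop:away}
Let $q_1=1/(2d)$, and choose $q_2\in\ ]q_1,1[$ with
$(1-q_2)^{b(1-c)/2}\le1/4$. Then
\[
\PP(T\le q_1)\le\frac{2}{c^2n}\qquad\text{and}\qquad\PP(T>q_2)\le2^{-n}.
\]
\end{prop}

\begin{proof}
At most $d^k$ paths of length $k$ start from a given vertex. The expected number
of ordered pairs of vertices connected in $G(q_1)$ is therefore at most
$n\sum_{k\ge0}(dq_1)^k=2n$. A giant contains at least $c^2n^2$ such pairs, so
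Markov's inequality gives the first bound.

If $G(q_2)$ has no giant, collect its components one at a time until their union
$W$ has at least $(1-c)n/2$ vertices. Then $|W|\le(1+c)n/2$, so
$|\partial W|\ge b(1-c)n/2$, and no edge of $\partial W$ belongs to $G(q_2)$. A
union bound over $W$ gives $\PP(T>q_2)\le2^n(1-q_2)^{b(1-c)n/2}\le2^{-n}$.
\end{proof}

\section{Concentration of the time at which a giant appears}\label{sec:main}

We shall derive Theorem~\ref{theo:main} from the following quantitative
statement. Put
\[
\rho=1+\frac{b}{2d},\qquad
\lambda=\frac{\log(2d)}{\log\rho},\qquad
\gamma=\frac{1}{12(1+\lambda)}.
\]

\begin{theo}\label{theo:width}
For $n$ large, $\Var(T)\le n^{-\gamma}$, and for every $\alpha\in\ ]0,1/2[$,
\[
p_{1-\alpha}-p_\alpha\le2\alpha^{-1/2}\,n^{-\gamma/2}.
\]
\end{theo}

As the width never exceeds $1$, this implies the bound $O((\log n)^{-1/3})$ of
\citet{BBLR12}, Theorem 4.1. Lemma~\ref{lemm:var} below reduces the proof to an
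estimate on the delay $T'-T$. Lemma~\ref{lemm:paths} supplies short paths, and
Lemma~\ref{lemm:repair} uses them to show that the loss of one edge is quickly
repaired.

The Efron--Stein inequality [\citet{ES81}, \citet{Steele86}] states that a
bounded measurable function $Z$ of the independent labels satisfies
\[
\Var(Z)\le\sum_{e\in E}\EE\,\Var_e(Z).
\]
Here $\Var_e$, and below $\EE_e$, are taken over $U_e$ with the other labels held
fixed.

\begin{lemm}\label{lemm:var}
$\Var(T)\le\frac12\,\EE(T'-T)$.
\end{lemm}

\begin{proof}
Fix an edge $e$ and all the labels except $U_e$. Let $s\le t$ be the values of
$T$ when $U_e=0$ and when $U_e=1$. For $s\le p<t$, the graph $G(p)$ has a giant
if and only if it contains $e$. Hence
\[
T=\min\{\max\{U_e,s\},t\}.
\]
In particular $T$ always lies in $[s,t]$, and when $s<U_e<t$ we have $T=U_e$,
$e^*=e$ and $T'=t$. It follows that
\[
\Var_e(T)\le\frac{(t-s)^2}{4}=\frac12\int_s^t(t-u)\,du
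\le\frac12\,\EE_e\bigl[(T'-T)\mathbf 1_{\{e^*=e\}}\bigr].
\]
Take expectations, sum over $e$ and apply the Efron--Stein inequality.
\end{proof}

The next lemma is deterministic.

\begin{lemm}\label{lemm:paths}
Let $m\ge4/b$, and let $r\ge1$ be an integer with $\rho^rm\ge n$. Let $A$ and $B$
be disjoint sets of at least $m$ vertices each, and let $e\in E$. Then $G-e$
contains at least $bm/(8r)$ edge-disjoint $A$--$B$ paths of length at most $2r$.
\end{lemm}

\begin{proof}
Take a maximal edge-disjoint family of such paths, and suppose that it has fewer
than $bm/(8r)$ members. Delete their edges and $e$ from $G$. This removes at most
$bm/4+1\le bm/2$ edges. In the remaining graph, a set $W$ with $m\le|W|\le n/2$
still has at least $b|W|/2$ boundary edges, and hence at least $b|W|/(2d)$
neighbours outside $W$. So the balls around $A$ in this graph grow by a factor of
at least $\rho$ per step until they have more than $n/2$ vertices, which happens
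by radius $r$. The same is true for $B$. The two balls of radius $r$ therefore
meet, and a shortest path from $A$ to $B$ in the remaining graph can be added to
the family, a contradiction.
\end{proof}

Now let $\delta=n^{-\gamma}$. For $e\in E$ and $p\in[q_1,1-\delta]$, write
$H=G-e$ and let $F(e,p)$ be the event that both of the following hold:
\begin{itemize}
\item[(i)] the endpoints of $e$ lie in distinct components $A$ and $B$ of $H(p)$,
with $|B|\le|A|<cn\le|A|+|B|$;
\item[(ii)] $H(p+\delta)$ has no giant.
\end{itemize}

\begin{lemm}\label{lemm:repair}
For $n$ large, $\PP(F(e,p))\le\exp(-\sqrt n)$ for all $e\in E$ and
$p\in[q_1,1-\delta]$.
\end{lemm}

\begin{proof}
Fix a possible pair $A,B$ in (i), and condition on $A$ and $B$ being components
of $H(p)$. It suffices to bound the conditional probability of (ii). The
conditioning says that $H(p)$ induces connected graphs on $A$ and on $B$, and
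that the edges of $H$ in $\partial A\cup\partial B$ have labels greater than $p$.
Thus the edges of $H$ lying inside neither $A$ nor $B$ belong to $H(p+\delta)$
independently. They do so with probability $\delta/(1-p)\ge\delta$ if they are in
$\partial A\cup\partial B$, and with probability $p+\delta\ge1/(2d)$ otherwise.

\smallskip
\emph{Case 1: $|B|\le\delta^2n$.} Since $cn/2\le|A|<cn$, (\ref{eq:exp}) gives
$|\partial A|\ge bc(1-c)n/2$. For $n$ large, $A$ therefore has at least
$\kappa n$ outside neighbours in $H$, where $\kappa=bc(1-c)/(3d)$. Choose one
edge of $H$ from $A$ to each of them. The number $N$ of chosen edges in
$H(p+\delta)$ is binomial, with mean $\mu\ge\kappa\delta n\ge2|B|$ for $n$ large.
If (ii) holds, then $|A|+N<cn\le|A|+|B|$, so $N\le\mu/2$. By Chernoff's bound,
this has probability at most
\[
\exp(-\mu/8)\le\exp(-\kappa n^{1-\gamma}/8).
\]

\emph{Case 2: $|B|>\delta^2n$.} Let $r$ be the least integer with
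$\rho^r\ge\delta^{-2}$. Then $r=O(\log n)$ and
$(2d)^{r-1}=\rho^{\lambda(r-1)}\le\delta^{-2\lambda}$. Lemma~\ref{lemm:paths},
with $m=\delta^2n$, gives at least $b\delta^2n/(8r)$ edge-disjoint $A$--$B$ paths
in $H$ of length at most $2r$. Only the first and last edges of such a path meet
$A\cup B$. So these paths lie in $H(p+\delta)$ independently, each with
probability at least $\delta^2(2d)^{-(2r-2)}\ge\delta^{2+4\lambda}$. Any one of
them would join $A$ and $B$ into a giant. Hence (ii) has probability at most
\[
\exp\Bigl(-\frac{b\,\delta^{4+4\lambda}\,n}{8r}\Bigr)
=\exp\Bigl(-\frac{b\,n^{2/3}}{8r}\Bigr).
\]
For $n$ large, both bounds are smaller than $\exp(-\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:width}]
Suppose that $T>q_1$ and $T'>T+\delta$, so that $T\in[q_1,1-\delta]$. Take
$e=e^*$ and $p=T=U_e$. Then (i) holds because $e^*$ creates the first giant, and
(ii) holds because $T'>T+\delta$. So $F(e,U_e)$ occurs for some edge $e$. The
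events $F(e,p)$ do not depend on the label $U_e$, and we may integrate over it.
By Proposition~\ref{prop:away} and Lemma~\ref{lemm:repair}, for $n$ large,
\[
\PP(T'-T>\delta)
\le\PP(T\le q_1)+\sum_{e\in E}\int_{q_1}^{1-\delta}\PP(F(e,p))\,dp
\le\frac{2}{c^2n}+dn\exp(-\sqrt n)\le\delta .
\]
Since $T'-T\le1$, we get $\EE(T'-T)\le2\delta$, and Lemma~\ref{lemm:var} gives
$\Var(T)\le\delta=n^{-\gamma}$.

If $p$ is $p_\alpha$ or $p_{1-\alpha}$, then both $\PP(T\le p)$ and $\PP(T\ge p)$
are at least $\alpha$. Chebyshev's inequality yields
$|p-\EE T|\le\sqrt{\Var(T)/\alpha}$, and the bound on the width follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
For $n$ large, set $p_n^*(c)=p_{1/2}$, which lies in $[q_1,q_2]$ by
Proposition~\ref{prop:away}. For the finitely many other $n$, set
$p_n^*(c)=q_1$. Given $\eps>0$ and $\alpha\in\ ]0,1/2[$,
Theorem~\ref{theo:width} shows that eventually
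\[
p_n^*(c)-\eps\le p_\alpha\le p_{1-\alpha}\le p_n^*(c)+\eps .
\]
The probability that $G_n(p_n)$ has a giant is then at least $1-\alpha$ if
$p_n\ge p_n^*(c)+\eps$, and at most $\alpha$ if $p_n\le p_n^*(c)-\eps$. As
$\alpha$ is arbitrary, the theorem follows.
\end{proof}

The polynomial form of Theorem~\ref{theo:width} cannot be improved. By Russo's
formula and Lemma~2.3 of \citet{ABS04}, the derivative of $\PP(T\le p)$ is
$O(\sqrt n)$ on $[q_1,q_2]$, so for fixed $\alpha$ the width is at least of order
$n^{-1/2}$. We have not optimized $\gamma$, and we do not know the best exponent.
The expanders of \citet{KLS20}, in which the second largest component has
polynomial size, suggest that it depends on $b$ and $d$.

\end{document}
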